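# Arithmetic constraints sharpen the synchronization landscape and determine it for balanced networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The smallest spread of Laplacian eigenvalues available to a network with given numbers of nodes and links forms a landscape with cusps at quantized numbers of links. Its height is known, but the standard networks that reach it are hierarchical. Here we show that the way a network weights its nodes carries an arithmetic cost. We strengthen the known lower bound by a sharp term that depends on the common denominator of these weights. For balanced networks, which weight all nodes equally, we determine the landscape exactly when the network is large and its average degree is at least a power of $\log n$ away from both extremes. The only constraint on an optimal spectrum, beyond its integrality and its sum, is that the product of the nonzero eigenvalues be divisible by the number of nodes $n$. For prime $n$, the resulting excess spread is of order $\log n$ at fixed degree $k\ge2$ and of order $\sqrt{\log n}$ for almost all degrees. Negative interactions cannot lower the exact landscape.

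---

Sensors pooling measurements, clocks agreeing on a time, and oscillators locking to a common rhythm all depend on the network that couples them. For identical units, that dependence is captured by the Laplacian eigenvalues [1]. Nishikawa and Motter found that these eigenvalues can be made equal only for quantized numbers of links, and they conjectured the smallest possible spread for all other numbers [2]. Lu, Urschel, and Liu recently proved the conjecture and constructed networks that attain the minimum [3]. Optimal networks have also been studied with respect to their sensitivity [4], and strongly connected networks have been optimized numerically [5]. These studies leave open the price of a common requirement: that every unit contribute equally to the collective state. This holds exactly when the network is *balanced*, with equal input and output strength at each node [6]. One might expect the price to vary smoothly with network size. Yet a balanced network with twice as many links as a spanning tree can be optimal with 8 nodes and cannot be with 7.

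Here we trace this behavior to a divisibility constraint, which yields a stronger form of the bound of Refs. [2, 3] for all networks with integer interactions. Our main result is a converse: over nearly the whole range of densities, every spectrum of small spread that obeys the constraint belongs to a balanced network with links of unit strength. Realization theorems for nonnegative matrices [7, 8] allow the matrix to grow as needed, whereas here the number of nodes is prescribed and itself enters the constraint.

## Results

### Landscape and excess spread

Let $A_{ij}$ be the integer strength of the link from node $j$ to node $i\ne j$. The network is *binary* if $A_{ij}\in\{0,1\}$. Its Laplacian $L_{ij}=\delta_{ij}\sum_lA_{il}-A_{ij}$ has eigenvalues $0,\lambda_2,\dots,\lambda_n$. We assume throughout that zero is a simple eigenvalue, which for balanced binary networks means that the network is connected. Write the total strength as

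$$m=kN+r,\qquad N:=n-1,\qquad 0\le r<N,\qquad k\ge1 .$$

Synchronizability is measured in Ref. [2] by

$$\sigma^2:=\frac1{d^2N}\sum_{i=2}^n|\lambda_i-m/N|^2,\qquad d:=m/n .$$

The theorem of Ref. [3] states that the minimum over binary networks is $\sigma_{\min}^2=r(N-r)/(dN)^2$, attained exactly when every $\lambda_i$ equals $k$ or $k+1$. We measure height above this landscape by the *excess*

$$\Delta:=d^2N(\sigma^2-\sigma_{\min}^2)=\sum_{i=2}^n\bigl(|\mu_i|^2-\operatorname{Re}\mu_i\bigr),\qquad\mu_i:=\lambda_i-k. \tag{1}$$

The best previous bound is thus $\Delta\ge0$.

### Sharpened lower bound

Diffusive coupling leaves unchanged the weighted average $\sum_i\pi_i\mathbf x_i$ of the node states, where $\pi^TL=0$ and $\sum_i\pi_i=1$. The weights $\pi_i$ are rational. Let $h$ be their least common denominator, and let $h_*$ be the largest divisor of $h$ coprime to $k(k+1)$. A standard consequence of the matrix-tree theorem is

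$$h\ \text{ divides }\ \lambda_2\cdots\lambda_n. \tag{2}$$

We prove that every network with integer interactions, positive or negative, satisfies

$$\Delta\ \ge\ \frac{\ln h_*}{\ln(k^2+k+1)} \tag{3}$$

(see *Materials and Methods*). Equality holds exactly when, for some $j\ge0$, we have $h_*=(k^2+k+1)^j$ and the $\lambda_i$ other than $k$ and $k+1$ form $j$ pairs $k+\frac12\pm\frac{\sqrt3}2i$. For a network with a single leader, $h=1$ and Eq. 3 reduces to the known bound. The directed triangle, with $k=1$ and $h=3$, attains it with $\Delta=1$.

### Quantization in balanced networks

For a balanced network $\pi_i=1/n$, so $h=n$. An optimal network ($\sigma=0$) has $m=kN$ and all $\lambda_i=k$, and Eq. 2 then requires that

$$\text{every prime factor of $n$ divides $k$.} \tag{4}$$

For $k\le n$, this condition is also sufficient, by a known construction. Let $B_{ij}=1$ if $j\equiv ki,\dots,ki+k-1\pmod n$, and $B_{ij}=0$ otherwise. This generalized de Bruijn matrix [9, 10] has row and column sums $k$, and all entries of $B^p$ are equal once $n$ divides $k^p$. Hence $kI-B$ is the Laplacian of an optimal balanced binary network. (For the use of de Bruijn networks in averaging, see Ref. [11].) When $n$ is prime, the only optimal balanced binary network is therefore the complete one.

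### Exact balanced landscape

What happens between the cusps, and at the cusps excluded by condition 4? Let $\Delta_{\rm bal}(n,m)$ be the least excess of a balanced binary network. Call a list $\lambda_2,\dots,\lambda_n$ *admissible* if

- it is the list of roots of a monic integer polynomial,
- its sum is $m$, and
- its product is a nonzero multiple of $n$.

Let $\Delta_{\rm ar}(n,m)$ be the least value of Eq. 1 over admissible lists, a quantity defined without reference to networks.

Our main result is the following. *Let $\ell:=\lceil\log_2n\rceil$. For all sufficiently large $n$ and all $m$ with*

$$\ell^{16}\le m/N\le n-\ell^{16}, \tag{5}$$

*every admissible list with $\Delta\le8\ell$ is the nonzero Laplacian spectrum of a balanced binary network. Moreover,*

$$\Delta_{\rm bal}(n,m)=\Delta_{\rm ar}(n,m)<8\ell. \tag{6}$$

The construction is given in Supporting Information, Sections 1 and 2, and the bound on $\Delta_{\rm ar}$ in *Materials and Methods*. The equality then follows from Eq. 2. Range 5 contains all but a vanishing fraction of the possible values of $m$.

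Three consequences hold in this range.

First, balanced networks reach the landscape of Ref. [2] if and only if $n$ divides $k^{N-r}(k+1)^r$.

Second, neither negative interactions nor larger integer strengths can improve on the best balanced binary network, since they too produce admissible spectra.

Third, Eq. 3 is attained for every $j$. Fix $j$, take $k$ large, and let $n=(k^2+k+1)^j$ and $j\le r\le N-j$. The list with $j$ pairs $k+\frac12\pm\frac{\sqrt3}2i$, $r-j$ copies of $k+1$, and $N-r-j$ copies of $k$ is admissible. Hence $\Delta_{\rm bal}=j$ exactly.

### Size of the arithmetic gap

For large prime $n$, we can determine the order of the excess in three regimes, uniformly in $r$:

$$\Delta_{\rm bal}\asymp\begin{cases}\ln n&\text{for each fixed }k\ge2,\\ \ln n/\ln k&\text{for }\ell^{16}\le k\le e^{\sqrt{\ln n}},\\ \sqrt{\ln n}&\text{for all but }o(n)\text{ values of }k\le n.\end{cases} \tag{7}$$

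Here $\asymp$ denotes equality up to constant factors, which depend on $k$ only in the first line. The lower bounds in the first two lines are Eq. 3. The second upper bound follows from Eqs. 6 and 10. The remaining bounds are proved in Supporting Information, Sections 3 and 4.

These values are far below those of undirected networks, which are also balanced. An undirected binary network has $\operatorname{tr}L^2\ge m^2/n+m$, which gives $\Delta\ge m/4$ for $m\le nN/2$. In range 5, allowing directed links thus reduces the excess to $O(\log n)$ while preserving the equal weighting of the nodes.

## Conclusions

The quantization found in Ref. [2] constrains the sum of the Laplacian eigenvalues. We have shown that the weights of the nodes constrain their product. For large balanced networks in range 5, these two constraints account for the entire landscape. How well such a network can synchronize, as measured by $\sigma$, therefore depends on the prime factors of its size.

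Eq. 3 and condition 4 hold for all sizes, whereas Eq. 6 is asymptotic, and we have not optimized its exponent 16 or its threshold on $n$. For fixed degree and prime size we obtain the order of the excess but not its exact value. It remains open how far Eq. 6 extends toward sparser networks.

## Materials and Methods

### Proof of the sharpened bound

Since zero is a simple eigenvalue, the adjugate of $L$ equals $\mathbf 1v^T$ for an integer vector $v$ with $v^TL=0$. Its trace is $\sum_iv_i=\lambda_2\cdots\lambda_n$. Thus $\pi=v/(\lambda_2\cdots\lambda_n)$, which proves Eq. 2.

Call the $\lambda_i$ other than $k$ and $k+1$ *exceptional*, and let $s$ be their number. They are the roots of a monic integer polynomial, so $\prod|\mu_i|$ and $\prod|\mu_i-1|$, taken over them, are at least 1. (This observation is also the basis of Ref. [3].) With sums over exceptional indices, the arithmetic–geometric mean inequality gives

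$$U:=\sum(|\mu_i|^2-1)\ge0,\qquad V:=\sum(|\mu_i-1|^2-1)\ge0 .$$

The other eigenvalues contribute nothing to Eq. 1, so

$$2\Delta=s+U+V,\qquad s\le\sum|\mu_i|^2\le2\Delta. \tag{8}$$

Put $\kappa:=k^2+k+1$. Expanding the squares shows that

$$|\lambda_i|^2=\kappa+(k+1)(|\mu_i|^2-1)-k(|\mu_i-1|^2-1).$$

By Eq. 2, $h_*$ divides the product of the exceptional eigenvalues. Concavity of the logarithm and $(k+1)/\kappa<1<\ln\kappa$ now give

$$2\ln h_*\le\sum\ln|\lambda_i|^2\le s\ln\kappa+\frac{(k+1)U-kV}{\kappa}\le(s+U+V)\ln\kappa .$$

This is Eq. 3. Equality forces $U=V=0$, hence $|\mu_i|=|\mu_i-1|=1$ for all exceptional indices, and $h_*=\kappa^{s/2}$. These conditions are also sufficient.

### Admissible lists with small excess

Start from the list with $N-r$ copies of $k$ and $r$ copies of $k+1$. Let $\theta$ be the more frequent value, and assume $\theta\ge3$. Suppose that, for some $D\ge3$, the integer polynomial

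$$Q(x)=x^s+\sum_{j<\nu}d_jx^j,\qquad|d_j|\le D,\qquad s=\nu+\lceil\log_2D\rceil\le N/2, \tag{9}$$

satisfies $n\mid Q(\theta)$. Its roots $x_i$ sum to zero. They also satisfy $|x_i|<2$, because for $|x|\ge2$ the lower terms have total modulus less than $D|x|^\nu\le|x|^s$.

Replacing $s$ copies of $\theta$ by the numbers $\theta-x_i$ therefore gives an admissible list with $\Delta=\sum|x_i|^2<4s$. We can always take for $d_j$ the base-$\theta$ digits of the residue of $-\theta^s$ modulo $n$, with $\nu=\lceil\log_\theta n\rceil$ and $D=\theta$. In range 5 this yields

$$\Delta_{\rm ar}<4\bigl(\lceil\log_\theta n\rceil+\lceil\log_2\theta\rceil\bigr)\le8\ell. \tag{10}$$

## Supporting Information

### 1. From classes to nodes

We first design a small network of classes and then divide the classes into nodes. The division is a form of the state splitting used in symbolic dynamics [12].

A *template* consists of classes $a$, with positive integer sizes $w_a$ and labels $\theta_a$, and a nonnegative integer matrix $C$ such that

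$$\sum_bC_{ab}=\theta_a,\qquad\sum_aw_aC_{ab}=\theta_bw_b. \tag{S1}$$

We say that $a$ *listens to* $b$ if $C_{ab}>0$. The *weight* of a vector $u$ is $w(u):=\sum_aw_au_a$, and the Laplacian of the template is $\operatorname{diag}(\theta_a)-C$. The numbers $w_aC_{ab}$ form a circulation, so every link lies on a directed cycle. Zero is thus a simple eigenvalue exactly when the template is connected. If all sizes are 1 and $C$ is a 0/1 matrix, its off-diagonal entries define a balanced binary network with the same Laplacian.

Suppose that $p$ divides $w_b$ and that column $b$ is a sum of $p$ nonnegative integer vectors of equal weight. We *split* $b$ into $p$ classes of size $w_b/p$ and label $\theta_b$ by giving each one of these vectors as its column and then copying row $b$ to all of them. Eq. S1 is preserved. Vectors constant on the new classes carry the old spectrum, and differences of the new coordinates are left eigenvectors with eigenvalue $\theta_b$. Splitting therefore adds $p-1$ copies of $\theta_b$ to the spectrum and changes nothing else.

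**Halving.** *Suppose that a template is connected, $C$ is a 0/1 matrix, all sizes are powers of two, and some size is 1. Then the template can be split into a balanced binary network, with each class $a$ adding $w_a-1$ eigenvalues $\theta_a$.*

Let $S\ge2$ be the largest size. By connectivity, some class $b$ of size $S$ has a smaller listener. Its listeners have total size $\theta_bS$, so the smaller ones have a total size that is a positive multiple of $S$. Being powers of two, they can be packed into at least two groups of size exactly $S/2$ each. These groups and the listeners of size $S$ can be divided into two sets of weight $\theta_bS/2$. Hence $b$ can be halved. All hypotheses persist, and we repeat until all sizes are 1.

**Removing multiple links.** *Let the sizes be $1,q,\dots,q^E$, with $q=32$. Suppose that column $b$ has entries at most $D$, where $1\le D\le2w_b/3$. Suppose also that, for every $j$, its entries on classes of size $q^j$ have sum $N_j\ge6qD$. Then $b$ can be split into classes whose columns are 0/1 vectors and whose sizes are powers of two.*

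Let $p$ be the least power of two with $p\ge3D/2$. Then $p\mid w_b$ and $N_j/p\ge2q$.

We first divide the counts $N_j$ into $p$ parts of equal weight by repeated bisection. To bisect, we need differences $\delta_j$ between the halves, each with the parity of the current count, such that $\sum_j\delta_jq^j=0$. Choose them from the largest size downward, keeping $\sum_{i\ge j}\delta_iq^i\in\{0,\pm q^j\}$. This is possible with $|\delta_j|\le q$. The final sum is zero because the weight being divided is even. Each count stays within $q/2+q/4+\dots<q$ of its average, so it never falls below $q$ and the process can continue.

It remains to distribute the entries on classes of size $q^j$ among the parts, with no class used twice in a part. This asks for a bipartite graph with $N_j$ edges and prescribed degrees, at most $2p/3$ on one side and at most $3N_j/(2p)$ on the other. By the Gale–Ryser theorem [13], such a graph exists whenever the product of the two maximum degrees is at most the number of edges, as it is here.

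These decompositions remain valid when other classes are split, so they can be applied to all columns in turn.

### 2. Realization of admissible spectra

Here we realize any admissible list with $\Delta\le8\ell$ in range 5, for large $n$. Complementation preserves balance and maps $\lambda_i$ to $n-\lambda_i$ [2]. By Eq. 8, all the $\lambda_i$ lie within $4\sqrt\ell$ of $k$, so this map preserves admissibility as well as $\Delta$. We may thus assume $\ell^{16}\le k\le n/2$. The construction uses polynomial presentations of matrices, as in Ref. [8], and pole assignment by feedback, as in linear control theory.

**The target.** Let $\theta$ be whichever of $k$ and $k+1$ occurs more often in the list, and let $\theta'$ be the other. Set aside the exceptional eigenvalues and $\ell$ copies of $\theta'$, or all copies if there are fewer. Let $\beta\le N/2$ be the number of remaining copies of $\theta'$. Define

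$$P(t):=\prod_{\lambda\text{ set aside}}\bigl(1-(\theta-\lambda)t\bigr)\in\mathbb Z[t],\qquad T:=\ell^2 .$$

Call $f=\sum_jf_jt^j\in\mathbb Z[t]$ *tame* if $f_0=0$, $\deg f\le T$, and $|f_j|\le T^j$. Eq. 8 gives $\deg P\le17\ell$ and $\sum|\theta-\lambda|\le33\ell$, so $1-P$ is tame. No prime occurs in $n$ with exponent above $\ell$, so admissibility implies

$$n\mid\theta^TP(1/\theta). \tag{S2}$$

**The classes.** Let $q=32$, and choose the *top* size $W=q^E$ so that $\ell^4\le n/W<q\ell^4$. Take classes of label $\theta'$ according to the base-$q$ expansion of $\beta$, with the number of top classes unrestricted. Take $q^2$ classes of label $\theta$ of each size below $W$. Complete the total size to $n$ with classes of label $\theta$, again by base-$q$ expansion. There are $O(\ell^4)$ classes, and those below the top have total size $O(W)$.

Among the top classes of label $\theta$, reserve one *reference* class $R$ and $O(\ell^3)$ *adjustable* classes, one for each auxiliary state introduced below. All other classes are *ordinary*. The ordinary top classes have total size $(1-o(1))n$.

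Every integer in $[0,0.61n]$ is the weight of a 0/1 vector on ordinary classes: represent its lower base-$q$ digits by classes of label $\theta$ and the rest by top classes. We call this a *standard vector*. Allowing entries up to 2 on the top classes, we obtain standard vectors for all weights in $[0,n)$.

**The reduced matrix.** Suppose that $\Phi$ is an integer matrix, indexed by the classes other than $R$, such that

$$w(\Phi u)\equiv\theta\,w(u)\pmod n\quad\text{for all integer vectors }u. \tag{S3}$$

For $a,b\ne R$, with $e_b$ the unit vector of class $b$, set

$$c_b:=\frac{\theta w_b-w(\Phi e_b)}n,\qquad B_{ab}:=c_b+\Phi_{ab},\qquad B_{Rb}:=c_b. \tag{S4}$$

Choose column $R$ so that all rows of $B$ sum to $\theta$. Then $w^TB=\theta w^T$, and $C:=B-\operatorname{diag}(\theta-\theta_a)$ satisfies Eq. S1. The matrix $B$ acts as $\Phi$ on the differences $x_a-x_R$. Hence the Laplacian $\theta I-B$ has the eigenvalue 0 together with $\theta$ minus each eigenvalue of $\Phi$.

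We will arrange that

$$\det(I-t\Phi)=P(t)\bigl(1-(\theta-\theta')t\bigr)^{K'}, \tag{S5}$$

where $K'$ is the number of classes of label $\theta'$. Complete splitting then produces the eigenvalues set aside, $\beta$ further copies of $\theta'$, one zero, and otherwise only $\theta$. This is the desired spectrum.

We first define $\Phi$ in a different basis, consisting of the ordinary classes and auxiliary states with integer weights. We read the column of $I-t\Phi$ belonging to a basis element $u$ as the relation $u=t\Phi u$.

**Encoding polynomials.** Let $x$ be an integer vector of weight $0$ or $\theta^T$, and let $f$ be tame. We introduce at most $2T$ states, one of which, denoted $\langle f\rangle_x$, satisfies $\langle f\rangle_x=f(t)x$.

Put $x_0=x$, and add states $x_1,\dots,x_{T-1}$ with $\Phi x_i=x_{i-1}$. Division of the coefficients by $T$ gives $f/t=T\tilde f+\sum_id_it^i$, where $|d_i|\le T$ and $\tilde f$ is zero or tame of lower degree. Define recursively

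$$\Phi\langle f\rangle_x:=T\langle\tilde f\rangle_x+\sum_id_ix_i,$$

omitting the first term if $\tilde f=0$. A state representing $f(t)x$ receives the integer weight $f(1/\theta)w(x)$, so Eq. S3 holds for it. The new states form no cycle among themselves. Eliminating them by their relations therefore leaves the determinant unchanged.

**The columns.** Introduce a state $g$ of weight $\theta^T$, and give it the same column as $\langle1-P\rangle_g$. Its relation is $P(t)g=0$, and Eq. S3 holds for it by Eq. S2. For any integer $0\le z\le n^3$, the polynomial $zt^T$ is tame, and the state $[z]:=\langle zt^T\rangle_g$ has weight $z$.

Let $J\ge0$ be the largest integer with $\theta q^J\le0.6n$. Then $J+2\le E$. Call a class *small* if its size is at most $q^J$, and *large* otherwise. Write $\theta=\alpha+q+q^2\theta_2$ with $0\le\alpha<q^2$. The remaining columns are as follows.

1. All small classes of label $\theta$ and size $q^j$ have the same 0/1 column. It contains $\alpha$ classes of size $q^j$ and one of size $q^{j+1}$, all of label $\theta$, together with a standard vector of weight $\theta_2q^{j+2}$.
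2. A small class $b$ of label $\theta'$ has column $(\theta-\theta')e_b$ plus a standard vector of weight $\theta'w_b$.
3. All classes of label $\theta$ and size $q^{J+1}$ have column $y$, a new state of weight $\theta q^{J+1}$. We set $\Phi y=\xi+[\theta^2q^{J+1}]$, where $\xi$ is a new state of weight 0.
4. Every other large ordinary class $b$ has column $(\theta-\theta_b)e_b+[\theta_bw_b]$. Classes with the same size and label share this state.
5. Fix a class $e$ of label $\theta$ and size 1. The column of $\xi$ is the sum of the columns of $\langle1-X\rangle_\xi$ and $\langle Y\rangle_{e-[1]}$, for polynomials $X$ and $Y$ chosen next.

All of these satisfy Eq. S3. We use $O(\ell)$ polynomials and hence $O(\ell^3)$ auxiliary states.

**The determinant.** Order the basis in four blocks:

- the small classes of label $\theta'$;
- the classes in items 1 and 3, together with $y$, $\xi$, and the states that encode $1-X$ and $Y$;
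- the remaining ordinary classes;
- $g$ and the states built on it.

Each column involves only its own block and later ones. The first and third blocks are diagonal and give the second factor in Eq. S5. The fourth gives $P$. We must make the second block contribute 1.

In that block, classes of equal size have equal columns, so identifying them removes only zero eigenvalues. Let $\epsilon_j$ be the identified class of size $q^j$, and put $\tau:=1-\alpha t$. Modulo later blocks, the relations are

$$\tau\epsilon_j=t\Bigl(\epsilon_{j+1}+\sum_{i=j+2}^{J+1}\gamma_{ij}\epsilon_i\Bigr)\quad(0\le j\le J),\qquad\epsilon_{J+1}=t^2\xi,\qquad X\xi=Y\epsilon_0,$$

with $0\le\gamma_{ij}<q$. Summing over paths from $0$ to $J+1$ gives $\tau^{J+1}\epsilon_0=Z_0\epsilon_{J+1}$, where

$$Z_0=\sum_{i=1}^{J+1}n_it^i\tau^{J+1-i},\qquad0\le n_i\le(q\ell)^i,\qquad n_{J+1}=1 .$$

The determinant of the block is thus $\tau^{J+1}X-t^2Z_0Y$. Set

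$$Z:=\alpha^{2J+4}t^{J+3}Z_0,\qquad X:=\Bigl(\frac{1-Z}{\tau}\Bigr)^{J+1},\qquad Y:=-\alpha^{2J+4}t^{J+1}\sum_{i=0}^J(1-Z)^i .$$

Since $Z\equiv(\alpha t)^{2J+4}\equiv1$ modulo $\tau$, we have $X\in\mathbb Z[t]$. Summing the geometric series shows that the determinant is 1.

To check tameness, use the submultiplicative norm $\|f\|:=\sum_j|f_j|T^{-j}$, and recall that $\alpha$ is bounded and $J\le\ell/5$. For large $n$ we have $\|Z_0\|\le1$ and $\|Z\|\le1/T$. Consequently,

$$\|X-1\|\le\Bigl(\frac{1+1/T}{1-\alpha/T}\Bigr)^{J+1}-1\le1,\qquad\|Y\|\le\frac{2\alpha^4\ell}T\le1 .$$

Both degrees are at most $(J+1)(2J+4)\le T$, and $X(0)=1$, $Y(0)=0$. Thus $1-X$ and $Y$ are tame, and Eq. S5 holds.

**Replacing states by classes.** Let $\Gamma$ be the sum of $q^2$ ordinary classes of label $\theta$ of each size, so that $w(\Gamma)=O(W)$. For each auxiliary state $v$, let $u_v$ be $\Gamma$ plus a standard vector whose weight is the least nonnegative residue of $w(v)-W-w(\Gamma)$ modulo $n$. The entries of $u_v$ are at most 3.

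Identify $f_v:=v-u_v$ with an adjustable class. This is an integer change of basis with integer inverse, and $f_v$ has weight $W$ modulo $n$. Eqs. S3 and S5 therefore hold for the matrix $\Phi$ indexed by the actual classes.

The entries of $\Phi$ are now $O(\ell^7)$. Indeed, in the old basis the columns of ordinary classes have entries of modulus at most 1, so $\Phi v-\Phi u_v$ has entries $O(\ell^4)$. Substituting for the $O(\ell^3)$ states costs a further factor $O(\ell^3)$.

**Nonnegativity and splitting.** There are three kinds of columns of $C$.

*Small classes.* Here $c_b=0$, and the column is a 0/1 vector.

*Large ordinary classes.* The column is $c_b\mathbf 1+f_v+u_v$, where $v$ is the state of weight $\theta_bw_b$ in item 3 or 4. Since $\theta_bw_b>0.59n$,

$$0\le c_b=\Bigl\lfloor\frac{\theta_bw_b-W-w(\Gamma)}n\Bigr\rfloor\le0.51w_b .$$

The entries are at most $D=c_b+3$, and $D\le2w_b/3$ because $w_b\ge32$. Owing to $\Gamma$, the entries on classes of each size sum to at least $q^2(c_b+1)\ge6qD$.

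*Adjustable classes and $R$.* Eq. S4 gives $c_b=\theta w_b/n+O(\ell^7)$ for every $b\ne R$. Every entry of an adjustable column is therefore $\theta W/n+O(\ell^7)$, and every entry of column $R$ is $\theta W/n+O(\ell^{11})$. Since $\theta W/n\ge\ell^{12}/q$, all these entries equal $(1+o(1))\theta W/n$. They are positive and below $2W/3$. With at least $q^2$ classes of each size, the condition on the sums holds as well.

Thus $C$ defines a template, which is connected because its zero eigenvalue is simple. By Section 1, we can remove its multiple links and then halve its classes down to single nodes. The result is a balanced binary network with $n$ nodes and the prescribed spectrum. It has $m$ links because $\operatorname{tr}L=m$. ∎

### 3. Typical excess for prime size

Let $n$ be prime. By Eq. 6, it suffices to estimate $\Delta_{\rm ar}$ for $k$ in range 5.

For the lower bound, suppose that an admissible list has $\Delta\le G:=\frac14\sqrt{\ln n}$. Its exceptional $\mu_i$ are the roots of a monic integer polynomial that vanishes at $-k$ modulo $n$. By Eq. 8, this polynomial has degree at most $2G$ and coefficients of modulus at most $\prod(1+|\mu_i|)\le e^{2G}$. There are at most $2G(3e^{2G})^{2G}=n^{1/4+o(1)}$ such polynomials, each with at most $2G$ roots modulo $n$. Hence $\Delta_{\rm ar}>G$ for all $r$, except for at most $n^{1/4+o(1)}$ values of $k$.

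For the upper bound, let $\nu=\lceil\sqrt{\ln n}\,\rceil$ and $M=\lfloor n^{1/\nu}/9\rfloor$. At most $\nu(3M)^\nu\le\nu3^{-\nu}n=o(n)$ residues modulo $n$ are roots of a nonzero polynomial with degree less than $\nu$ and coefficients bounded by $M$. For any other $\theta$, the lattice

$$\Lambda:=\Bigl\{(d_j)\in\mathbb Z^\nu:\ \sum_{j<\nu}d_j\theta^j\equiv0\pmod n\Bigr\}$$

has index $n$ and no nonzero vector of maximum norm at most $M$.

By Minkowski's second theorem [14], the product of its successive minima in this norm is at most $n$. The largest is therefore at most $n/(M+1)^{\nu-1}\le(9e)^\nu$. Every coset of $\Lambda$ then contains a vector of norm at most $\nu(9e)^\nu\le e^{4\nu}$. We can thus satisfy $n\mid Q(\theta)$ in Eq. 9 with $D=e^{4\nu}$ and $s\le7\nu$. This gives $\Delta_{\rm ar}<28\nu$ for all $r$ whenever both $k$ and $k+1$ avoid the excluded residues. ∎

### 4. Networks of bounded degree

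Here we show that $\Delta_{\rm bal}=O(\log n)$ for fixed $k\ge2$, all large $n$, and all $r$.

Put $c=4(k+2)$. Any integer $x\ge c$ can be written as $\sum_{j=0}^{J}c_j2^j$ with $c\le c_j\le3c+1$. To see this, subtract $c$ or $c+1$ according to parity, halve, and repeat while the number exceeds $3c+1$. For each $j$, form a ring of $c_j$ classes of size $2^j$ and label $\theta$, each listening to the next $\theta$ classes.

Let $\beta$ be the least element of $\{c,\dots,n-c\}\cup\{n\}$ that is at least $r-k$. Build one family of rings with $x=\beta$ and $\theta=k+1$. Unless $\beta=n$, build another with $x=n-\beta$ and $\theta=k$.

After complete splitting, the number of links is $kn+\beta-\operatorname{tr}C$. We therefore need $\beta-r+k$ self-links, a number between $0$ and $c+k$. We create one in each of that many rings: class $i$ listens to $i+1+\theta$ instead of $i+1$, and class $i+1$ listens to itself instead of $i+1+\theta$. Each ring stays connected.

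Next, attach the rings of each family in order of decreasing class size. Suppose that $a$ listens to $a'\ne a$ in the ring of size $2^{j+1}$, and that $b_1,b_2\ne b$ listen to $b$ in the ring of size $2^j$. Replace these three links by letting $a$ listen to $b$ and letting $b_1,b_2$ listen to $a'$. Eq. S1 is preserved. The part already assembled loses only one link, which lay on a cycle, and all three affected classes of the new ring become attached to it. The result is therefore connected. Finally, join the two families by exchanging the sources of two links, one within each ring of size 1.

This gives a connected 0/1 template with $O(\log n)$ classes, whose eigenvalues have modulus at most $2(k+1)$. Halving adds only the eigenvalues $k$ and $k+1$, so Eq. 1 gives $\Delta=O(\log n)$. ∎
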